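\documentclass[10pt, a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Stochastic Volterra equations: a short proof that the\\ time-homogeneous Markov property fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

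\begin{abstract}
\noindent A stochastic Volterra equation remembers its past through a convolution kernel. Friesen, Gerhold and Wiedermann proved that, for H\"older coefficients, its solutions do not form a time-homogeneous Markov family unless the Gaussian process arising in the small-time limit is itself Markov. We give a short proof of this theorem which uses neither a central limit theorem nor convergence of transition kernels. The It\^o isometry shows that the Markov property forces the forward curve to equal the initial curve attached to the current state, and rescaling this identity shows that the limiting kernel is constant. H\"older continuity and power bounds on the kernel are not needed. For affine initial curves, the same identity forces an exponential kernel, in any dimension and for nonlinear coefficients.
\end{abstract}
\vspace{0.2cm}
{\small \textbf{Keywords:} stochastic Volterra equation; Markov property; forward curve.}

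\section{Introduction}

Stochastic Volterra equations (SVEs) are a standard model for random dynamics with memory, notably in the theory of rough volatility \cite{GJR18}. A typical instance is the variance process of the rough Heston model \cite{ALP19,ER18},
\begin{equation}\label{eq:CIR}
  X_t = x + \int_0^t \frac{(t-r)^{H-1/2}}{\Gamma(H+1/2)}\Big(\kappa(\theta-X_r)\,\dd r + \nu\sqrt{X_r}\,\dd B_r\Big),
\end{equation}
with $x,\kappa,\theta\ge 0$, $\nu>0$ and $H\in(0,1/2)$. All past noise is reweighted as $t$ advances, so one does not expect $X$ to be Markov. A proof, however, has to exclude that the effect of the past can be read off from the present value.

We consider equations on a closed set $D\subseteq\R^d$ of the form
\begin{equation}\label{eq:SVE}
  X_t = g(t;x) + \int_0^t K(t-r)\,\dd Z_r, \qquad \dd Z_r = b(X_r)\,\dd r + \sigma(X_r)\,\dd B_r,
\end{equation}
where $B$ is an $m$-dimensional Brownian motion and the initial curve satisfies $g(0;x)=x$. Fix a continuous weak solution for every $x\in D$, write $\P_x$ for its law, and let $(\F_t)_{t\ge0}$ be the filtration generated by $X$. As in \cite{FGW}, the family $(\P_x)_{x\in D}$ has the \emph{time-homogeneous Markov property} if, for all Borel sets $A\subseteq D$ and $s,t\ge0$, the map $x\mapsto\P_x[X_t\in A]$ is measurable and
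\begin{equation}\label{eq:MP}
  \P_x[X_{s+t}\in A \mid \F_s] = \P_{X_s}[X_t\in A] \qquad \P_x\text{-a.s.},\quad x\in D.
\end{equation}

Friesen, Gerhold and Wiedermann \cite[Theorem 4.3]{FGW} disproved \eqref{eq:MP} for a general class of one-dimensional equations with H\"older coefficients. They attach to $K$ a small-time limiting kernel $\overline K$ and show that \eqref{eq:MP} fails whenever
\begin{equation}\label{eq:Y}
  Y_t=\int_0^t\overline K(t-r)\,\dd B_r
\end{equation}
is not a time-homogeneous Markov process. Their proof extends the central limit theorem of \cite{FGW24} with varying initial values, derives locally uniform convergence of the rescaled transition kernels, and passes to the limit in the iterated Chapman--Kolmogorov integrals. A separate Gaussian computation then shows that $Y$ is not Markov for fractional kernels. We know of no other proof of this theorem. The later work \cite{FGW25} addresses the time-inhomogeneous Markov property by Markovian lifts and density estimates, under different assumptions.

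In this work we prove the theorem by a shorter route. The part of $X_{s+t}$ that does not involve the increments of $Z$ after time $s$ is the \emph{forward curve}
\begin{equation}\label{eq:forward}
  \Theta_s(t) = g(s+t;x) + \int_0^s K(s+t-r)\,\dd Z_r .
\end{equation}
The equation continues after time $s$ from the curve $\Theta_s$, whereas \eqref{eq:MP} says that it continues as if started from $g(\cdot\,;X_s)$. Computing one second moment in these two ways gives the exact identity
\[
  \Theta_s(t)=g(t;X_s).
\]
For small $t$ the right-hand side is close to $X_s=\Theta_s(0)$. Hence a small shift hardly changes $K$, and $\overline K$ must be constant. The small-time step is carried out under a single law $\P_{x_0}$, so no estimate has to be uniform in the starting point. It also identifies $Y$ as a Brownian motion, which makes the Gaussian computation unnecessary.

The ingredients have precedents. Restarting an SVE from its forward curve is due to El Euch and Rosenbaum \cite{ER18} and Abi Jaber and El Euch \cite{AE19}; see also Viens and Zhang \cite{VZ19}. In \cite{AE19} this curve is expressed through the same drift-corrected functional that we use below. The principle that a Markov property makes the forward curve a function of the state, and thereby restricts its volatility, is classical for short rate models \cite{Ca94,Je95,GK20}, and a version of it underlies \cite{FGW25}. Testing \eqref{eq:MP} on second moments is done in \cite[Section 2]{FGW} for affine coefficients, and the scaling is that of \cite{FGW24}. Our contribution is the second-moment proof of the above identity for general coefficients, and its use in place of the central limit theorem.

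\subsubsection*{Notation}
We write $\R_+=[0,\infty)$, and $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. Convolutions are denoted by $(f*h)(t)=\int_0^t f(t-r)h(r)\,\dd r$ and $(f*\dd Z)_t=\int_0^t f(t-r)\,\dd Z_r$. The symbol $\P_x$ is also used for the measure on the space carrying the weak solution $(X,B)$. The filtration $(\cG_t)_{t\ge0}$ of that space may be larger than $(\F_t)_{t\ge0}$.

\subsubsection*{Structure of the work}
Section \ref{sec:forward} contains the forward curve identity and a lemma on stochastic convolutions. Section \ref{sec:main} deduces the main result, Theorem \ref{thm:main}. These two sections form the complete proof and use only textbook stochastic calculus. Section \ref{sec:affine} is a supplement on affine initial curves.

\section{Forward curve approach}\label{sec:forward}

\subsection{The forward curve under the Markov property}

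The following conditions are in force throughout.

\begin{assumption}\label{ass:standing}
The coefficients $b:D\to\R^d$ and $\sigma:D\to\R^{d\times m}$ are Borel functions of linear growth, and $K\in L^2_{\mathrm{loc}}(\R_+;\R^{d\times d})$. For every $x\in D$, the curve $g(\cdot\,;x)$ is continuous with $g(0;x)=x$, and $\P_x$ is the law of a continuous $D$-valued weak solution of \eqref{eq:SVE}.
\end{assumption}

We need two standard facts. The first is the moment bound
\begin{equation}\label{eq:moment}
  \sup_{t\le T}\E_x\big[|X_t|^2\big]<\infty,\qquad x\in D,\ T>0.
\end{equation}
We recall the argument, cf.\ \cite[Lemma 3.1]{ALP19}. Let $\tau_N=\inf\{t:|X_t|\ge N\}$. By the Cauchy--Schwarz inequality and the It\^o isometry, the bounded function $u_N(t)=\E_x[|X_t|^2\mathbf 1_{\{t<\tau_N\}}]$ satisfies $u_N\le C+C|K|^2*u_N$ on $[0,T]$, with $C$ independent of $N$. Choose $\rho>0$ such that $C\int_0^T\e^{-\rho r}|K(r)|^2\,\dd r\le\frac12$. Then $\sup_{t\le T}\e^{-\rho t}u_N(t)\le 2C$, and $N\to\infty$ gives \eqref{eq:moment}.

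The second is the usual monotone class extension of \eqref{eq:MP}, see \cite[Section III.1]{RY99}: for each Borel functional $\Phi\ge0$ on $C(\R_+;D)$, the map $y\mapsto\E_y[\Phi(X)]$ is measurable and
\begin{equation}\label{eq:MPpath}
  \E_x[\Phi(X_{s+\cdot})]=\E_x\big[\E_{X_s}[\Phi(X)]\big].
\end{equation}

\begin{proposition}\label{prop:forward}
Suppose that \eqref{eq:MP} holds. Then $\Theta_s(t)=g(t;X_s)$ holds $\P_x$-a.s.\ for all $x\in D$ and $s,t\ge0$.
\end{proposition}

\begin{proof}
Fix $t$ and define, for a continuous path $w$,
\[
  U(w)=w_t-\int_0^tK(t-r)\,b(w_r)\,\dd r,\qquad Q(w)=\int_0^t|K(t-r)\,\sigma(w_r)|^2\,\dd r .
\]
Under $\P_y$ we have $U(X)=g(t;y)+\int_0^tK(t-r)\sigma(X_r)\,\dd B_r$. In view of \eqref{eq:moment}, $g(t;y)=\E_y[U(X)]$ is therefore measurable in $y$, and the It\^o isometry gives $\E_y[|U(X)-g(t;X_0)|^2]=\E_y[Q(X)]$ for every $y\in D$. Applying \eqref{eq:MPpath} to both sides, we obtain
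\begin{equation}\label{eq:first}
  \E_x\big[|U(X_{s+\cdot})-g(t;X_s)|^2\big]=\E_x[Q(X_{s+\cdot})]<\infty .
\end{equation}
On the other hand, equation \eqref{eq:SVE} at time $s+t$ reads
\[
  U(X_{s+\cdot})-g(t;X_s)=\big(\Theta_s(t)-g(t;X_s)\big)+\int_s^{s+t}K(s+t-r)\,\sigma(X_r)\,\dd B_r .
\]
The stochastic integral has second moment $\E_x[Q(X_{s+\cdot})]$. The term in parentheses is thus square integrable and, being $\cG_s$-measurable, orthogonal to the integral. Hence
\[
  \E_x\big[|U(X_{s+\cdot})-g(t;X_s)|^2\big]=\E_x\big[|\Theta_s(t)-g(t;X_s)|^2\big]+\E_x[Q(X_{s+\cdot})],
\]
and comparison with \eqref{eq:first} proves the claim.
\end{proof}

\subsection{Non-degeneracy of stochastic convolutions}

We call $x_0\in D$ \emph{non-degenerate} if there are $c,\delta>0$ such that $\sigma(x)\sigma(x)^\top\ge c\,\id$ for all $x\in D$ with $|x-x_0|\le\delta$. When the solution starts at such a point, a short stochastic convolution can only be nearly deterministic if its kernel is small.

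\begin{lemma}\label{lem:small}
Let $x_0$ be non-degenerate and $h_n\searrow0$. Let $a_n\in\R^d$ and $f_n\in L^2([0,h_n];\R^{d\times d})$ be deterministic. If $a_n+(f_n*\dd Z)_{h_n}\to0$ in $\P_{x_0}$-probability, then $\|f_n\|_{L^2}\to0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence and dividing by $\|f_n\|_{L^2}$, we may assume that $\|f_n\|_{L^2}=1$. The drift part of $(f_n*\dd Z)_{h_n}$ is then bounded by $\sqrt{h_n}\sup_{r\le h_n}|b(X_r)|$, which tends to zero. Since $\tau=\inf\{r:|X_r-x_0|\ge\delta\}$ is a.s.\ positive, it follows that $a_n+M_n\to0$ in probability, where
\[
  M_n=\int_0^{h_n}f_n(h_n-r)\,\sigma(X_{r\wedge\tau})\,\dd B_r .
\]
As $\sigma(X_{\cdot\wedge\tau})$ is bounded, $(M_n)$ is bounded in $L^4$ by the Burkholder--Davis--Gundy inequality. In particular it is tight, so $(a_n)$ is bounded. Thus $a_n+M_n$ is bounded in $L^4$ and tends to zero in $L^2$. This contradicts $\E_{x_0}[|a_n+M_n|^2]=|a_n|^2+\E_{x_0}[|M_n|^2]\ge c$.
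\end{proof}

\section{Non-Markov property by rescaling the forward curve}\label{sec:main}

Of the small-time conditions in \cite[Section 4]{FGW}, we keep the existence of a limiting kernel and the flatness of the initial curve.

\begin{assumption}\label{ass:small}
We have $d=m=1$, and $\lambda(n)=\big(\int_0^{1/n}K(r)^2\,\dd r\big)^{-1}$ is finite for all $n\ge1$. There is $\overline K\in L^2_{\mathrm{loc}}(\R_+)$ with
\begin{equation}\label{eq:limit}
  \lim_{n\to\infty}\lambda(n)\int_0^{s/n}K\big((t-s)/n+r\big)K(r)\,\dd r=\int_0^s\overline K(t-s+r)\overline K(r)\,\dd r,\qquad 0\le s\le t,
\end{equation}
and the initial curves satisfy
\begin{equation}\label{eq:flat}
  \lim_{n\to\infty}\ \sup_{x\in D,\,|x|\le R}\sqrt{\lambda(n)}\,\big|g(t/n;x)-x\big|=0,\qquad t\ge0,\ R>0.
\end{equation}
\end{assumption}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:standing} and \ref{ass:small} hold, and let some $x_0\in D$ be non-degenerate. If $(\P_x)_{x\in D}$ satisfies \eqref{eq:MP}, then $\overline K=1$ a.e.\ or $\overline K=-1$ a.e., so that $Y=\pm B$ in \eqref{eq:Y}. In particular, if $Y$ is not a time-homogeneous Markov process, then \eqref{eq:MP} fails.
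\end{theorem}

\begin{proof}
Fix $s,t>0$ and work under $\P_{x_0}$. Subtracting $X_s=\Theta_s(0)$ from the identity in Proposition \ref{prop:forward} gives
\[
  g(t;X_s)-X_s=g(s+t;x_0)-g(s;x_0)+\big((K(t+\cdot)-K)*\dd Z\big)_s\qquad\text{a.s.}
\]
Replace $(s,t)$ by $(s/n,t/n)$ and multiply by $\sqrt{\lambda(n)}$. Each path of $X$ is bounded on $[0,s]$, so the left-hand side tends to zero a.s.\ by \eqref{eq:flat}. Lemma \ref{lem:small}, with $h_n=s/n$ and $f_n=\sqrt{\lambda(n)}\,(K(t/n+\cdot)-K)$, yields $\|f_n\|_{L^2}\to0$. Expanding the square, we find
\[
  \|f_n\|_{L^2}^2=\lambda(n)\bigg(\int_0^{(s+t)/n}K^2-\int_0^{t/n}K^2+\int_0^{s/n}K^2-2\int_0^{s/n}K(t/n+r)K(r)\,\dd r\bigg),
\]
and \eqref{eq:limit} applies to each of the four terms. Consequently,
\[
  \int_0^s\big(\overline K(t+r)-\overline K(r)\big)^2\,\dd r=\lim_{n\to\infty}\|f_n\|_{L^2}^2=0 .
\]
Since $s,t>0$ were arbitrary, Fubini's theorem shows that $\overline K$ is a.e.\ constant. Finally, \eqref{eq:limit} with $s=t=1$ gives $\int_0^1\overline K(r)^2\,\dd r=1$, so the constant is $\pm1$.
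\end{proof}

With $D=\R$, this contains \cite[Theorem 4.3]{FGW} in full. Indeed, H\"older continuous functions on $\R$ have linear growth, a point with $\sigma(x_0)\ne0$ is non-degenerate when $\sigma$ is continuous, and the lower power bound on $\int_0^tK^2$ assumed there makes $\lambda(n)$ finite. Our remaining hypotheses are all assumed there as well. We have made no other use of the H\"older exponents or the power bounds, and none of the inequality linking them or of the additional power bound on $|g(t;x)-x|$.

\begin{example}[fractional kernels]
If $K(t)\sim C\,t^{H-1/2}$ as $t\searrow0$, with $C,H>0$, then dominated convergence gives \eqref{eq:limit} with $\overline K(t)=\sqrt{2H}\,t^{H-1/2}$. The log-modulated kernel $t^{H-1/2}\log(1+1/t)$ has the same limit, see \cite[Example 4.5]{FGW}. For $H\ne1/2$ this limit is not constant, and Theorem \ref{thm:main} excludes \eqref{eq:MP} directly. This covers \eqref{eq:CIR}, with $D=\R_+$ and any $x_0>0$.
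\end{example}

\section{Affine initial curves}\label{sec:affine}

We return to arbitrary $d$ and $m$, drop Assumption \ref{ass:small}, and suppose instead that
\begin{equation}\label{eq:affine}
  g(t;x)=g_0(t)+g_1(t)x,\qquad g_0,g_1\text{ continuous},\quad g_0(0)=0,\quad g_1(0)=\id .
\end{equation}
Below we use that every continuous semigroup of linear maps on a finite-dimensional space, starting at the identity, has the form $\e^{tA}$, see \cite[Theorem I.2.9]{EN00}.

\subsection{Exponential form of the kernel}

Under \eqref{eq:affine}, the results of Section \ref{sec:forward} determine the kernel on the whole half-line.

\begin{theorem}\label{thm:exp}
Let Assumption \ref{ass:standing} and \eqref{eq:affine} hold, and let some $x_0\in D$ be non-degenerate. If $(\P_x)_{x\in D}$ satisfies \eqref{eq:MP}, then $K(t)=\e^{tA}C$ a.e.\ for some $A,C\in\R^{d\times d}$. If moreover $g_1\equiv\id$, then $K$ is a.e.\ constant.
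\end{theorem}

\begin{proof}
Fix $t\ge0$ and put $f=K(t+\cdot)-g_1(t)K$. Inserting \eqref{eq:SVE} into $\Theta_s(t)=g_0(t)+g_1(t)X_s$ shows that $(f*\dd Z)_s$ is $\P_{x_0}$-a.s.\ constant for every $s$. Suppose that $f$ is not a.e.\ zero, and let $u_0\ge0$ be maximal such that $f=0$ a.e.\ on $[0,u_0]$. Then $(f(u_0+\cdot)*\dd Z)_{1/n}=(f*\dd Z)_{u_0+1/n}$ is deterministic, while $f(u_0+\cdot)$ has positive norm in $L^2([0,1/n])$. Dividing by this norm contradicts Lemma \ref{lem:small}. Hence $f=0$ a.e., and $J(u)=\int_0^uK(r)\,\dd r$ satisfies
\begin{equation}\label{eq:cocycle}
  J(t+u)-J(t)=g_1(t)J(u),\qquad t,u\ge0.
\end{equation}
Let $V$ be the span of the columns of all $J(u)$. By \eqref{eq:cocycle}, $g_1(t)V\subseteq V$ and
\[
  g_1(t)g_1(s)J(u)=J(t+s+u)-J(t+s)=g_1(t+s)J(u).
\]
So $g_1$ is a continuous semigroup on $V$, and in \eqref{eq:cocycle} we may replace $g_1(t)$ by some $\e^{tA}$, with $A=0$ if $g_1\equiv\id$. Now divide \eqref{eq:cocycle} by $u$ and let $u\searrow0$ at a Lebesgue point $t$ of $K$. Since $\e^{tA}$ is invertible, $C=\lim_{u\searrow0}J(u)/u$ exists, and $K(t)=\e^{tA}C$.
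\end{proof}

\begin{example}[constant initial curves]
Let $g(t;x)=x$ and suppose that a non-degenerate point exists. Then \eqref{eq:MP} fails for every kernel that is not a.e.\ constant. This includes the non-constant $C^1$ kernels with $K(0)>0$ and the kernel $t^{-1}\e^{-1/(2t)}$, both of which lie outside the scope of \cite[Theorem 4.3]{FGW}.
\end{example}

The exponential form is obtained in \cite[Corollary 2.7]{FGW} for affine $b$ and $\sigma\sigma^\top$, an invertible resolvent and a discrete centralizer. Theorem \ref{thm:exp} needs none of these conditions. On the other hand, it uses \eqref{eq:MP} itself, whereas that corollary assumes only two moment identities.

\subsection{Characterisation of the moment identities}

These two identities are characterised in \cite[Theorems 2.2 and 2.6]{FGW}. For completeness we note that the computations given there become short if one adjoins a constant coordinate and uses covariances.

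Let $D$ have non-empty interior, so that the vectors $\widehat x=(1,x)$, $x\in D$, span $\R^{1+d}$, and let $b(x)=b_0+\beta x$. For the first moment, the drift may carry its own kernel $K_b\in L^1_{\mathrm{loc}}(\R_+;\R^{d\times d})$. The proof of \eqref{eq:moment} then applies with $|K_b|+|K|^2$ in place of $|K|^2$. For $v\in\R^d$ and $A\in\R^{d\times d}$, put
\[
  G=\begin{pmatrix}1&0\\ g_0&g_1\end{pmatrix},\qquad
  L=\begin{pmatrix}0&0\\ K_bb_0&K_b\beta\end{pmatrix},\qquad
  \Lambda=\begin{pmatrix}0&0\\ v&A\end{pmatrix}.
\]
A linear convolution equation with locally integrable kernel and continuous forcing has a unique locally integrable solution, which is continuous \cite[Section 2.3]{GLS90}. Taking expectations in the SVE therefore gives $\E_x[\widehat X_t]=\cE(t)\widehat x$, where $\cE$ solves $\cE=G+L*\cE$.

\begin{proposition}[{\cite[Theorem 2.2]{FGW}}]\label{prop:m1}
In this setting, the following are equivalent:
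\begin{enumerate}
\item[(a)] $\E_x[X_{s+t}]=\E_x[\E_{X_s}[X_t]]$ for all $x\in D$ and $s,t\ge0$.
\item[(b)] $\cE(t)=\e^{t\Lambda}$ for some $v,A$.
\item[(c)] $G(t)=\e^{t\Lambda}-\int_0^tL(r)\e^{(t-r)\Lambda}\,\dd r$ for some $v,A$.
\item[(d)] $G$ is locally absolutely continuous and $L=G\Lambda-G'$ a.e.\ for some $v,A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (a) says that $\cE(s+t)=\cE(t)\cE(s)$. This is (b), because $\cE$ is continuous, $\cE(0)=\id$, and the first row of $\cE$ is constant. The equation $\cE=G+L*\cE$ and its unique solvability show that (b) and (c) are equivalent. Finally, (c) can be written as $G(t)\e^{-t\Lambda}=\id-\int_0^tL(r)\e^{-r\Lambda}\,\dd r$, which is the integrated form of (d).
\end{proof}

Now let $K_b=K$ and $\sigma(x)\sigma(x)^\top=\alpha(\widehat x)$, where $\alpha(z)=\sum_{i=0}^dz_i\alpha_i$. Let $E\in L^2_{\mathrm{loc}}$ solve $E=K+E\beta*K$. The variation of constants formula \cite[Lemma 2.5]{ALP19} gives $X_t=\E_x[X_t]+\int_0^tE(t-r)\sigma(X_r)\,\dd B_r$.

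\begin{proposition}[{\cite[Theorem 2.6]{FGW}}]
Suppose that the conditions of Proposition \ref{prop:m1} hold. Then $\E_x[X_{s+t}X_{s+t}^\top]=\E_x[\E_{X_s}[X_tX_t^\top]]$ for all $x\in D$ and $s,t\ge0$ if and only if the linear map
\[
  F_{t,u}(z)=E(t+u)\alpha(z)E(t+u)^\top-\e^{tA}E(u)\alpha(z)E(u)^\top\e^{tA^\top},\qquad z\in\R^{1+d},
\]
vanishes for a.e.\ $(t,u)\in\R_+^2$.
\end{proposition}

\begin{proof}
Under $\P_x$, the covariance matrix of $X_t$ is $S_t(x)=\int_0^tE(u)\alpha(\e^{(t-u)\Lambda}\widehat x)E(u)^\top\dd u$. Since the first moments already match, the two second moments differ by
\[
  S_{s+t}(x)-\E_x[S_t(X_s)]-\e^{tA}S_s(x)\e^{tA^\top}=\int_0^sF_{t,u}\big(\e^{(s-u)\Lambda}\widehat x\big)\,\dd u ,
\]
where we used that $\E_x[S_t(X_s)]$ is the contribution of $u\in[0,t]$ to $S_{s+t}(x)$. The vectors $\e^{s\Lambda}\widehat x$ span $\R^{1+d}$, so the difference vanishes identically if and only if $\int_0^sF_{t,u}\circ\e^{-u\Lambda}\,\dd u=0$ for all $s,t$. This integral is continuous in $t$, and differentiation in $s$ gives the equivalence.
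\end{proof}

We close with a limitation. Proposition \ref{prop:forward} relies on the fact that the transition laws in \eqref{eq:MP} are the solution laws $\P_y$ themselves. Our argument therefore does not decide whether a single solution can be Markov for some other, possibly time-dependent, transition function. For that question we refer to \cite{FGW25}.

\end{document}
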